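\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Lo}{\textsf{LOCAL}}
\newcommand{\mad}{\mathrm{mad}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Distributed coloring of sparse graphs: a short proof]{Distributed coloring of sparse graphs:\\ a short proof without Gallai trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note deals with distributed list-coloring of graphs of maximum
average degree at most $d$, where $d\ge 3$. Aboulker, Bonamy, Bousquet
and Esperet proved that, unless the graph contains a $(d+1)$-clique, it
can be colored from lists of size $d$ deterministically in
$O(d^4\log^3 n)$ rounds, and in $O(d^2\log^3 n)$ rounds if its maximum
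degree is at most $d$. We give a short proof of this theorem, which also
saves a factor $d$ in both bounds. The structural analysis of graphs that
are locally Gallai trees is replaced by the computation of one
expectation over a random ordering of the vertices. The only theorem used
without proof is Brooks' theorem for ordinary coloring.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Coloring by peeling}

The usual way to color a sparse network is to peel it. One deletes the
vertices of small degree, colors the rest recursively, and puts the
deleted vertices back. This is fast when each step deletes a fixed
proportion of the vertices. With $d$ colors and average degree $d$,
however, there may be no vertex of degree less than $d$, and another
supply of removable vertices is needed.

The supply used here is the following. Among vertices of degree at most
$d$, a vertex can be removed if it is not a cut-vertex of the ball of
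logarithmic radius around it. A random ordering shows in a few lines that
at most $13/14$ of the vertices are local cut-vertices of degree at
least 3. The rest of the proof consists of standard arguments.

\subsection{Definitions}

Graphs are finite and simple, and $d_H(v)$ is the degree of $v$ in $H$.
We write $\mad(G)$ for the largest average degree of a nonempty subgraph
of $G$. Given a list $L(v)$ of colors for each vertex $v$, an
\emph{$L$-coloring} is a proper coloring in which each $v$ receives a
color of $L(v)$.

A \emph{block} of a graph is a maximal connected subgraph with no
cut-vertex of its own. Blocks are induced subgraphs, every edge lies in
exactly one block, and every cycle is contained in a block.

We work in the \Lo\ model~\cite{L92}. The $n\ge 2$ vertices have distinct
identifiers in $\{1,\ldots,n\}$, and each knows $n$, $d$ and its own list.
In each round, a vertex may compute without restriction and send
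arbitrary messages to its neighbors. We count the rounds until every
vertex has announced its color.

\subsection{Previous results}

Distributed peeling was used by Goldberg, Plotkin and
Shannon~\cite{GPS88} for planar graphs, and by Barenboim and
Elkin~\cite{BE10} for graphs of bounded arboricity. Aboulker, Bonamy,
Bousquet and Esperet~\cite{ABBE} brought the number of colors down to any
integer $d\ge\max(3,\mad(G))$, for graphs with no $(d+1)$-clique. Their
algorithm takes $O(d^4\log^3 n)$ rounds, or $O(d^2\log^3 n)$ rounds if the
maximum degree is at most $d$.

Faster algorithms are known in special cases. Chechik and
Mukhtar~\cite{CM19} and Postle~\cite{Pos19} reached $O(\log n)$ rounds for
planar graphs. For $d$-coloring graphs of maximum degree $d$, the
algorithm of Panconesi and Srinivasan~\cite{PS95} was improved by
Ghaffari, Hirvonen, Kuhn and Maus~\cite{GHKM} and by Bourreau, Brandt and
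Nolin~\cite{BBN25,BBN26}, who obtain $O(\log n)$ rounds for fixed $d$.
These results do not cover all graphs with $\mad(G)\le d$, and we know of
no proof of the general theorem other than the original one.

\subsection{Brooks' theorem instead of Gallai trees}

The proof in~\cite{ABBE} rests on the theorem of Borodin~\cite{Bor77} and
Erd\H{o}s, Rubin and Taylor~\cite{ERT79}, which identifies the obstructions
to coloring from lists as large as the degrees. These are the Gallai
trees, the connected graphs whose blocks are cliques and odd cycles. Most
of the work in~\cite{ABBE} goes into a subgraph whose balls are Gallai
trees. Its local blocks are analyzed, cliques are replaced by stars, some
vertices of degree two are suppressed, and short odd cycles are broken.
Degrees, order and girth are tracked through these steps, so that the
Moore bound for irregular graphs~\cite{AHL02} can be applied.

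Our count needs no information on the shape of the blocks, and these steps
disappear. On the coloring side, the following classical theorem is
enough.

\begin{thm}[Brooks~\cite{Bro41}]\label{thm:brooks}
For $d\ge 3$, every graph with maximum degree at most $d$ and no
$(d+1)$-clique is $d$-colorable.
\end{thm}

\subsection{Results}

We prove the main theorem of~\cite{ABBE}, with both round complexities
divided by $d$.

\begin{thm}[Main result]\label{thm:main}
Let $G$ be an $n$-vertex graph, let $d\ge\max(3,\mad(G))$ be an integer,
and let each vertex $v$ have a list $L(v)$ of at least $d$ colors. A
deterministic distributed algorithm finds a $(d+1)$-clique or an
$L$-coloring of $G$ in $O(d^3\log^3 n)$ rounds. On graphs of maximum degree
at most $d$, it takes $O(d\log^3 n)$ rounds.
\end{thm}

A union of $a$ forests has maximum average degree less than $2a$, and in
particular no $(2a+1)$-clique. The application to arboricity
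in~\cite{ABBE} therefore improves in the same way.

\begin{cor}
Graphs of arboricity $a\ge 2$ can be colored from lists of size $2a$
deterministically in $O(a^3\log^3 n)$ rounds.
\end{cor}

The peel-and-extend scheme and the division into rich and poor vertices are
taken from~\cite{ABBE}. The extension step also follows~\cite{ABBE}, in the
layered form of~\cite{GHKM}. What is new is the choice of the vertices to
be removed and the way they are counted. The random ordering is modeled on
the well-known proof of the Caro--Wei bound (see~\cite{AS}). Local
cut-vertices have been used in distributed algorithms for a different
problem, domination, in~\cite{BGPW}.

Section~\ref{sec:overview} derives Theorem~\ref{thm:main} from two lemmas,
which are proved in Sections~\ref{sec:count} and~\ref{sec:ext}.

\section{Overview of the proof of Theorem~\ref{thm:main}}\label{sec:overview}

A vertex lying in a $(d+1)$-clique sees this after two rounds and reports
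the clique. So assume from now on that $G$ has no such clique. Put
\[
\ell=\lceil\log_2(n+1)\rceil\qquad\text{and}\qquad r=12\ell,
\]
and call a cycle \emph{short} if its length is at most $2r$.

Let $H$ be an induced subgraph of $G$ with $m\ge 1$ vertices. A vertex $v$
of $H$ is \emph{rich} if $d_H(v)\le d$, and \emph{poor} otherwise. Let $R$
and $P$ be the sets of rich and poor vertices. For $v\in R$, let $B(v)$ be
the set of vertices at distance at most $r$ from $v$ in $H[R]$. We call $v$
\emph{removable} if
\begin{enumerate}
\item[(i)] $d_H(v)<d$, or
\item[(ii)] $d_H(v)=d$, and a single block of $H[B(v)]$ contains $v$ and
all its $d$ neighbors.
\end{enumerate}
Let $A=A(H)$ be the set of removable vertices. It can be computed in
$O(\log n)$ rounds.

\begin{lem}\label{lem:count}
We have $|A|\ge \frac{m}{14(d+1)^2}$. If $P=\emptyset$, then
$|A|\ge\frac{m}{14}$.
\end{lem}

\begin{lem}\label{lem:ext}
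From an $L$-coloring of $H-A$, an $L$-coloring of $H$ can be computed
deterministically in $O(d\log^2 n)$ rounds. (Vertices of $H-A$ may change
color.)
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G_0=G$ and $G_{i+1}=G_i-A(G_i)$. Since $ne^{-\ell}<1$,
Lemma~\ref{lem:count} shows that $G_t$ is empty for $t=14(d+1)^2\ell$. We
compute $G_1,\ldots,G_t$, and then color $G_{t-1},\ldots,G_0$ in turn by
Lemma~\ref{lem:ext}. This takes $O(td\log^2 n)=O(d^3\log^3 n)$ rounds. If
$G$ has maximum degree at most $d$, then $G_s$ is already empty for
$s=14\ell$, and $O(sd\log^2 n)=O(d\log^3 n)$ rounds suffice.

The vertices need not be told which case occurs. The last $s$ extensions
take $T=O(d\log^3 n)$ rounds, so the coloring of $G_s$ has no influence on
vertices at distance more than $T$ from $G_s$. Once $G_s$ has been
computed, each such vertex simulates these extensions on its ball of
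radius $T$ and announces its final color, while continuing to take part in
the algorithm. If $G_s$ is empty, every vertex does so.
\end{proof}

\section{Many vertices are removable -- Proof of Lemma~\ref{lem:count}}\label{sec:count}

We need the standard fact that graphs of logarithmic girth have barely
more edges than vertices (see~\cite{EP62,AHL02}). Here is the folklore
proof.

\begin{prop}\label{prop:girth}
A graph with $p$ vertices, $1\le p\le n$, and no short cycle has fewer than
$\frac{13}{12}p$ edges.
\end{prop}

\begin{proof}
Take a counterexample with $p$ minimum. It has a vertex of degree at
least 3. It has no vertex of degree at most 1, and no path made of 12
vertices of degree 2 (these meet at most 13 edges), as deleting either
would leave a smaller counterexample.

Fix a vertex $u$. Since there is no short cycle, a path from $u$ of length
less than $r$ can be prolonged along any unused edge at its last vertex.
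There is always one such edge, and at least once in every 12 steps there
are two or more. So at least $2^\ell>n$ paths of length $r$ start at $u$.
Two of them end at the same vertex, and their union contains a short
cycle, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
Let $X$ be the set of rich vertices that are not removable and have no
poor neighbor. A vertex $v\in X$ has exactly $d$ neighbors, all in $B(v)$.
Choose a block of $H[B(v)]$ containing an edge at $v$. Let $N_1(v)$ be the
set of neighbors of $v$ in this block, and $N_2(v)$ the set of its other
neighbors. As $v$ is not removable, both sets are nonempty. A short cycle
of $H[R]$ through $v$ lies in $H[B(v)]$, hence in one of its blocks.
Therefore
\begin{equation}\label{eq:sep}
\text{no short cycle of $H[R]$ has edges from $v$ to both $N_1(v)$ and $N_2(v)$.}
\end{equation}

Order $V(H)$ uniformly at random. For each $v\in X$ and $i\in\{1,2\}$, if
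some vertex of $N_i(v)$ precedes $v$, let $v$ \emph{select} the edge to one
such vertex. This happens with probability $|N_i(v)|/(|N_i(v)|+1)$. Since
$d\ge 3$, one of the two sets has at least two elements, so the expected
number of edges selected by $v$ is at least $\frac12+\frac23=\frac76$. An
edge can be selected only by its later end. Hence, for some ordering, at
least $\frac76|X|$ distinct edges are selected.

The selected edges lie in $H[R]$ and form no short cycle, because the last
vertex of such a cycle would have selected both of its edges on the cycle,
contrary to~\eqref{eq:sep}. Proposition~\ref{prop:girth} now gives
$\frac76|X|<\frac{13}{12}m$, that is,
\[
|X|<\tfrac{13}{14}m.
\]

Every vertex outside $X$ is removable, poor, or adjacent to a poor vertex.
Thus
\begin{equation}\label{eq:count}
\frac{m}{14}\le |A|+\sum_{v\in P}\bigl(d_H(v)+1\bigr)
\le |A|+(d+2)\sum_{v\in P}\bigl(d_H(v)-d\bigr),
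\end{equation}
where we used $d_H(v)\ge d+1$ for $v\in P$. This settles the case
$P=\emptyset$. In general, $H$ has average degree at most $d$, and all its
vertices of degree less than $d$ are in $A$, so
\begin{equation}\label{eq:mad}
\sum_{v\in P}\bigl(d_H(v)-d\bigr)\le\sum_{v\in R}\bigl(d-d_H(v)\bigr)\le d|A|.
\end{equation}
Substituting in~\eqref{eq:count} yields $\frac{m}{14}\le(d+1)^2|A|$.
\end{proof}

\section{Removable vertices can be put back -- Proof of Lemma~\ref{lem:ext}}\label{sec:ext}

For $v\in A$, let $D_v=\{v\}$ in case (i) of the definition, and let $D_v$
be the vertex set of the block in case (ii). In both cases
$v\in D_v\subseteq B(v)$. We first deal with one such set, using the
familiar reduction from arbitrary lists to equal lists (see~\cite{ERT79}).

\begin{prop}\label{prop:local}
For $v\in A$, every partial $L$-coloring of $H-D_v$ extends to $D_v$.
\end{prop}

\begin{proof}
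This is clear if $d_H(v)<d$. Otherwise $D=H[D_v]$ is 2-connected and
$d_D(v)=d$. Each vertex $x$ of $D$ is rich, so it has at most $d-d_D(x)$
neighbors outside $D$. Choose a set $L'(x)\subseteq L(x)$ of exactly
$d_D(x)$ colors that appear on none of them. It suffices to find an
$L'$-coloring of $D$.

If the lists $L'(x)$ are all equal, they have size $|L'(v)|=d$, and
Theorem~\ref{thm:brooks} applies. If not, there are adjacent vertices $x,y$
of $D$ and a color $\alpha\in L'(x)\setminus L'(y)$. Give $\alpha$ to $x$,
and color the connected graph $D-x$ greedily, in order of decreasing
distance from $y$ in $D-x$. Each vertex other than $y$ has an uncolored
neighbor in $D$ when its turn comes, and $y$ has a neighbor in $D$ whose
color is not in $L'(y)$. So a color is always available.
\end{proof}

To treat all of $A$ in parallel we use two classical
subroutines~\cite{AGLP89,GPS88}. The set $U$ below is known as a
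\emph{ruling set}. Both come from the same recursion, which we recall.

\begin{prop}\label{prop:tools}
Let $k\ge 1$ be an integer, and measure distances in $H[R]$. In
$O((k+d)\ell)$ rounds one can compute deterministically
\begin{enumerate}
\item[(a)] a set $U\subseteq A$ whose vertices are pairwise at distance
more than $k$, such that every vertex of $A$ is within distance $k\ell$ of
$U$;
\item[(b)] a partition of $R$ into stable sets $C_1,\ldots,C_{d+1}$.
\end{enumerate}
\end{prop}

\begin{proof}
Identifiers have $\ell$ bits. At stage $j=0,\ldots,\ell$, group together
the rich vertices whose identifiers share their first $\ell-j$ bits. For
all groups $Q$ in parallel, we maintain a solution $U_Q$ of (a) for
$A\cap Q$, with $kj$ in place of $k\ell$, and a $(d+1)$-coloring of $H[Q]$.
At stage 0 the groups are singletons and this is trivial.

At a later stage, $Q$ is the union of two groups $Q'$ and $Q''$ of the
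previous stage, one of which may be empty. Let $U_Q$ consist of $U_{Q'}$
and the vertices of $U_{Q''}$ at distance more than $k$ from $U_{Q'}$. Keep
the coloring of $Q'$, and extend it greedily to $Q''$, treating one former
color class of $Q''$ at a time. Each stage takes $O(k+d)$ rounds.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ext}]
Apply Proposition~\ref{prop:tools} with $k=2r+1$. Let $U_i$ be the set of
vertices at distance exactly $i$ from $U$ in $H[R]$. Uncolor
$U_0\cup\cdots\cup U_{k\ell}$. This set contains $A$, so all other vertices
of $H$ are colored.

For $i=k\ell,\ldots,1$, and for each $j=1,\ldots,d+1$ in turn, every vertex
of the stable set $U_i\cap C_j$ takes a color of its list that appears on
none of its neighbors. This is possible because it has at most $d$
neighbors in $H$, one of which lies in $U_{i-1}$ and is still uncolored.
After these $O(dk\ell)$ rounds, only $U$ is uncolored.

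The sets $D_u\subseteq B(u)$, for $u\in U$, are pairwise disjoint and no
edge joins two of them, since the vertices of $U$ are at distance more than
$2r+1$ in $H[R]$. So all $u\in U$ can simultaneously uncolor $D_u$ and
color it again by Proposition~\ref{prop:local}, in $O(r)$ rounds. This
gives an $L$-coloring of $H$, after $O(dk\ell)=O(d\log^2 n)$ rounds in
total.
\end{proof}

\section{Conclusion}

Each hypothesis has a separate role in the proof. The absence of
$(d+1)$-cliques is needed only for Brooks' theorem. In the count, the
condition $d\ge 3$ is what turns $\frac12+\frac12$ into
$\frac12+\frac23>1$. Sparseness enters only in~\eqref{eq:mad}, where there
is some room. If we merely assume $\mad(G)\le d+\frac{1}{28(d+2)}$, the
upper bound in~\eqref{eq:mad} grows by $\frac{m}{28(d+2)}$,
and~\eqref{eq:count} still gives $|A|\ge\frac{m}{28(d+1)^2}$. With twice as
many peeling steps, Theorem~\ref{thm:main} thus holds for every integer
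$d\ge 3$ under this weaker assumption.

\begin{thebibliography}{99}

\bibitem{ABBE} P.~Aboulker, M.~Bonamy, N.~Bousquet and L.~Esperet,
\emph{Distributed coloring in sparse graphs with fewer colors},
Electron. J. Combin. 26(4) (2019), \#P4.20. arXiv:1802.05582.

\bibitem{AHL02} N.~Alon, S.~Hoory and N.~Linial,
\emph{The Moore bound for irregular graphs},
Graphs Combin. 18 (2002), 53--57.

\bibitem{AS} N.~Alon and J.~H.~Spencer,
\emph{The Probabilistic Method}, 4th ed., Wiley, 2016.

\bibitem{AGLP89} B.~Awerbuch, A.~V.~Goldberg, M.~Luby and S.~A.~Plotkin,
\emph{Network decomposition and locality in distributed computation},
Proc. FOCS 1989, 364--369.

\bibitem{BE10} L.~Barenboim and M.~Elkin,
\emph{Sublogarithmic distributed MIS algorithm for sparse graphs using
Nash-Williams decomposition}, Distrib. Comput. 22 (2010), 363--379.

\bibitem{BGPW} M.~Bonamy, C.~Gavoille, T.~Picavet and A.~Wesolek,
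\emph{Local constant approximation for dominating set on graphs excluding
large minors}, Proc. PODC 2025.

\bibitem{Bor77} O.~V.~Borodin,
\emph{Criterion of chromaticity of a degree prescription} (in Russian),
Abstracts of the IV All-Union Conference on Theoretical Cybernetics,
Novosibirsk, 1977, 127--128.

\bibitem{BBN25} Y.~Bourreau, S.~Brandt and A.~Nolin,
\emph{Faster distributed $\Delta$-coloring via ruling subgraphs},
Proc. STOC 2025. arXiv:2503.04320.

\bibitem{BBN26} Y.~Bourreau, S.~Brandt and A.~Nolin,
\emph{Faster distributed $\Delta$-coloring via a reduction to MIS},
Proc. SODA 2026. arXiv:2508.01762.

\bibitem{Bro41} R.~L.~Brooks,
\emph{On colouring the nodes of a network},
Proc. Cambridge Philos. Soc. 37 (1941), 194--197.

\bibitem{CM19} S.~Chechik and D.~Mukhtar,
\emph{Optimal distributed coloring algorithms for planar graphs in the
LOCAL model}, Proc. SODA 2019.

\bibitem{EP62} P.~Erd\H{o}s and L.~P\'osa,
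\emph{On the maximal number of disjoint circuits of a graph},
Publ. Math. Debrecen 9 (1962), 3--12.

\bibitem{ERT79} P.~Erd\H{o}s, A.~L.~Rubin and H.~Taylor,
\emph{Choosability in graphs}, Congr. Numer. 26 (1980), 125--157.

\bibitem{GHKM} M.~Ghaffari, J.~Hirvonen, F.~Kuhn and Y.~Maus,
\emph{Improved distributed $\Delta$-coloring},
Distrib. Comput. 34 (2021), 239--258.

\bibitem{GPS88} A.~V.~Goldberg, S.~A.~Plotkin and G.~E.~Shannon,
\emph{Parallel symmetry-breaking in sparse graphs},
SIAM J. Discrete Math. 1 (1988), 434--446.

\bibitem{L92} N.~Linial,
\emph{Locality in distributed graph algorithms},
SIAM J. Comput. 21 (1992), 193--201.

\bibitem{PS95} A.~Panconesi and A.~Srinivasan,
\emph{The local nature of $\Delta$-coloring and its algorithmic
applications}, Combinatorica 15 (1995), 255--280.

\bibitem{Pos19} L.~Postle,
\emph{Linear-time and efficient distributed algorithms for list coloring
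graphs on surfaces}, Proc. FOCS 2019. arXiv:1904.03723.

\end{thebibliography}

\end{document}
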